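\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,slashed}
\usepackage[a4paper, margin=1in, includeheadfoot]{geometry}
\usepackage{hyperref}

\newcommand{\A}{{A_{\mathrm{ref}}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle_{L^2}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1}.\enspace\ignorespaces}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of Palais--Smale compactness]{A short proof of Palais--Smale compactness for the generalized Seiberg--Witten functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15}
\keywords{Seiberg--Witten functional, Palais--Smale compactness, Kato's inequality, regularity of weak solutions}

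\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Palais--Smale theorem of Ai, Jiang and Jost for the abelian generalized Seiberg--Witten functional. We show that the sections converge before turning to the connections. In this order, the proof consists of gauge fixing and two identities, and it needs neither truncation nor regularity of the limit. We then give an independent short proof of their regularity theorem for an arbitrary compact structure group.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Like many first-order equations of gauge theory, the Seiberg--Witten equations \cite{Witten} describe the absolute minima of an energy. Jost, Peng and Wang \cite{JPW} proved that this energy satisfies the Palais--Smale condition modulo gauge, although its nonlinear terms have critical Sobolev growth. Ai, Jiang and Jost \cite{AJJ} carried the variational theory over to the generalized equations
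\[
  F_A=\tfrac12\tau(\sigma),\qquad \slashed{D}_A\sigma=0 .
\]
Here $A$ is a connection over a closed oriented Riemannian manifold $M$ of dimension $m\le4$, $\sigma$ is a section of a Dirac bundle $S$, and $\tau$ is quadratic. After an application of the Weitzenb\"ock formula, the energy reads
\begin{equation}\label{eq:GSW}
  \mathcal{GSW}(A,\sigma)=\int_M\Bigl(|F_A|^2+|\nabla_A\sigma|^2+\langle\sigma,\mathfrak{R}_M(\sigma)\rangle+\tfrac14|\tau(\sigma)|^2\Bigr),
\end{equation}
where $\mathfrak{R}_M$ is a curvature endomorphism.

The main theorem of \cite{AJJ} concerns an abelian instance of \eqref{eq:GSW}, denoted by $\mathcal{H}$. In this instance $A$ is a unitary connection on a hermitian line bundle $E$, $S=T^*M\otimes E$, $\mathfrak{R}_M=\mathrm{Ric}$, and $\tau(\sigma)=\bar\sigma\wedge\sigma$ in any local unitary frame of $E$. Let $\mathscr{A}^{1,2}$ be the space of $W^{1,2}$ connections, and let $\mathscr{G}^{2,2}$ be the group of maps $he^{i\zeta}$ with $h\in C^\infty(M,S^1)$ and $\zeta\in W^{2,2}(M,\mathbb{R})$. For a constant $\lambda_0>0$, put
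\[
  \mathcal{V}=\bigl\{(A,\sigma)\in\mathscr{A}^{1,2}\times W^{1,2}(S):\ |\sigma|^2\le\lambda_0|\tau(\sigma)|\text{ a.e.}\bigr\}.
\]
We write $\norm{\psi}_A=\norm{\nabla_A\psi}_{L^2}+\norm{\psi}_{L^2}$ for the $W^{1,2}$ norm of a section with respect to $A$.

\begin{thm}[{\cite[Thm.~1.2]{AJJ}}]\label{thm:main}
Let $(A_n,\sigma_n)\in\mathcal{V}$ be a sequence such that
\begin{enumerate}
  \item $d\mathcal{H}(A_n,\sigma_n)\to0$ strongly in $W^{-1,2}$, that is, there are $\epsilon_n\to0$ with
  \[
    |d\mathcal{H}(A_n,\sigma_n)(b,\psi)|\le\epsilon_n\bigl(\norm{b}_{W^{1,2}}+\norm{\psi}_{A_n}\bigr)
  \]
  for all variations $(b,\psi)$ of class $W^{1,2}$;
  \item $\mathcal{H}(A_n,\sigma_n)\le c$ for all $n$.
\end{enumerate}
Then, along a subsequence, there are $g_n\in\mathscr{G}^{2,2}$ such that $g_n(A_n,\sigma_n)$ converges strongly in $W^{1,2}$ to a critical point $(A_\infty,\sigma_\infty)\in\mathcal{V}$ of $\mathcal{H}$, and $\mathcal{H}(g_n(A_n,\sigma_n))\to\mathcal{H}(A_\infty,\sigma_\infty)$.
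\end{thm}

The proof in \cite{AJJ} follows the scheme of \cite{JPW}, and we know of no other. One first shows that the weak limit solves the Euler--Lagrange equations, and applies a regularity theorem to it. Next, a truncation argument going back to Taubes \cite{Taubes} controls the set where $|\sigma_n|$ is large. Splitting $M$ along this set yields the convergence of $A_n$. The convergence of $\sigma_n$ comes last, and uses both that of $A_n$ and the smoothness of the limit. For the related abelian Higgs energy, Pigati and Stern \cite[Sect.~7]{PS} verify a Palais--Smale condition after modifying the potential at infinity.

Our observation is that the sections can be treated first, provided that $\nabla_{A_n}$ is kept intact. Testing $d\mathcal{H}$ with $\sigma_n-\sigma_\infty$ gives two squares, one of which is $\norm{\nabla_{A_n}(\sigma_n-\sigma_\infty)}_{L^2}^2$. Every other term pairs a strongly convergent sequence with a weakly null one. By Kato's inequality \cite{Kato}, the sections therefore converge in $W^{1,2}$, even though the connections are so far only bounded. Testing with $A_n-A_\infty$ then leaves no critical term. The truncation, the passage to the weak limit in the equations and the regularity theorem all drop out.

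The individual tools are not new. The gauge fixing is that of \cite[Lem.~2.5]{JPW}, both test directions occur in \cite{JPW,AJJ}, and the sign of the quartic term is already exploited there. The simplification comes from the order of the tests and the use of the norms $\norm{\cdot}_{A_n}$.

Although Theorem~\ref{thm:main} no longer depends on it, we also reprove the other principal result of \cite{AJJ}. Here the structure group need not be abelian.

\begin{thm}[{\cite[Thm.~1.1]{AJJ}}]\label{thm:regularity}
For every critical point $(A,\sigma)\in\mathscr{A}^{1,2}\times W^{1,2}(S)$ of $\mathcal{GSW}$, there is a $W^{2,2}$ gauge transformation $g$ over $M$ for which $g(A,\sigma)$ is smooth.
\end{thm}

In \cite{AJJ} this is obtained, in a local Coulomb gauge, from a Moser iteration for $\sigma$, a Morrey decay estimate for $A$ modeled on \cite{Riviere}, and the Adams embedding. We use the same gauge, but regard the whole nonlinearity as an $L^2$ potential acting on the pair $(A,\sigma)$. A single test function of Brezis--Kato type \cite{BK}, see also \cite[Lem.~B.3]{Struwe}, then replaces those three arguments.

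We close the introduction with two conventions which are tacit in \cite{AJJ}.

\begin{rmk}\label{rmk:conventions}
The proofs in \cite{AJJ} use the embedding $W^{1,2}\subset L^4$, and hence $m\le4$. This is also the range in which $\mathcal{H}$ is finite on the configuration space.

Moreover, condition (1) is applied there after the sequence has been moved to a gauge in which it is bounded in $W^{1,2}$. Our formulation of (1) is gauge invariant, and in any such gauge it is equivalent, by Lemma~\ref{lem:kato}, to convergence in the $W^{-1,2}$ norm of a fixed reference connection. It is therefore exactly the hypothesis used in \cite{AJJ}. One cannot use the fixed norm in an \emph{arbitrary} gauge, since the statement would then be false; see Example~\ref{ex:norm}.
\end{rmk}

Sect.~\ref{sec:setting} fixes the notation and records two elementary lemmas. Theorem~\ref{thm:main} is proved in Sect.~\ref{sec:compactness} and Theorem~\ref{thm:regularity} in Sect.~\ref{sec:regularity}. These two sections are independent of each other.

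\section{The geometric settings}\label{sec:setting}

In this section, we list the properties of the functional that will be used. The Clifford structure plays no role. Inner products are real, and $\#$ stands for a multilinear bundle map with smooth coefficients.

\subsection{The functional and its first variation}
Let $G\subset\mathrm{O}(r)$ be a compact group, and let $P$ be a principal bundle with group $G$ or $G/\{\pm1\}$. We fix a smooth connection $\A$ on $P$, so that $\mathscr{A}^{1,2}=\A+W^{1,2}(T^*M\otimes\mathrm{ad}\,P)$. Each $A$ induces a metric connection $\nabla_A$ on the Euclidean bundle $S$, and
\[
  \nabla_{A+b}\sigma=\nabla_A\sigma+b\sigma,
\]
where $\mathrm{ad}\,P$ acts skew-symmetrically. We take $\norm{\cdot}_{\A}$ as the norm of $W^{1,2}(S)$. The endomorphism $\mathfrak{R}_M$ is smooth and symmetric, and $\tau(\sigma)=\tau(\sigma,\sigma)$ for a smooth symmetric real-bilinear map $\tau(\cdot,\cdot)$.

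A gauge transformation is a $W^{2,2}$ section $g$ of $\mathrm{Ad}\,P=P\times_{\mathrm{Ad}}G$. It acts by $g(A,\sigma)=(g(A),g^{-1}\sigma)$, where a local connection form $a$ goes to $g^{-1}ag+g^{-1}dg$. Since $g$ is bounded and has first derivatives in $L^4$, it acts as an isomorphism on $W^{1,2}$ sections. We have $\nabla_{g(A)}(g^{-1}\sigma)=g^{-1}\nabla_A\sigma$, and each term of the integrand in \eqref{eq:GSW} is invariant. For $\mathcal{H}$, the forms $b$ are imaginary, $g(A)=A+g^{-1}dg$, $d_Ab=db$, and $F_{A+b}=F_A+db$.

By H\"older's inequality and $W^{1,2}\subset L^4$, the functional \eqref{eq:GSW} is a continuous polynomial of degree at most four on $\mathscr{A}^{1,2}\times W^{1,2}(S)$. In particular it is $C^1$, with
\begin{align}
  \tfrac12d\mathcal{GSW}(A,\sigma)(b,0)&=\ip{F_A}{d_Ab}+\ip{\nabla_A\sigma}{b\sigma},\label{eq:var-A}\\
  \tfrac12d\mathcal{GSW}(A,\sigma)(0,\psi)&=\ip{\nabla_A\sigma}{\nabla_A\psi}+\tfrac12\ip{\tau(\sigma,\sigma)}{\tau(\sigma,\psi)}+\ip{\mathfrak{R}_M(\sigma)}{\psi}.\label{eq:var-sigma}
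\end{align}
Critical points are the same as weak solutions of the Euler--Lagrange equations.

\subsection{Two elementary lemmas}
The first lemma shows that the norms $\norm{\cdot}_A$ are uniformly equivalent as long as $A-\A$ stays bounded in $L^4$. No smallness is required.

\begin{lem}\label{lem:kato}
There is a constant $C$ such that, for all $A,A'\in\mathscr{A}^{1,2}$ and $\psi\in W^{1,2}(S)$,
\[
  \norm{\psi}_{A'}\le\bigl(1+C\norm{A'-A}_{L^4}\bigr)\norm{\psi}_A .
\]
\end{lem}
\begin{proof}
As $\nabla_A$ is metric, $|\psi|\,d|\psi|=\langle\nabla_A\psi,\psi\rangle$, which gives Kato's inequality $|d|\psi||\le|\nabla_A\psi|$ a.e. The Sobolev inequality for the function $|\psi|$ yields $\norm{\psi}_{L^4}\le C\norm{\psi}_A$ with $C$ independent of $A$. Now apply H\"older's inequality to $\nabla_{A'}\psi=\nabla_A\psi+(A'-A)\psi$.
\end{proof}

\begin{lem}\label{lem:product}
Suppose that $u_n\rightharpoonup0$ weakly in $W^{1,2}$.
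\begin{enumerate}
  \item[(a)] If $w_n$ is bounded in $L^4$, then $u_n\#w_n\rightharpoonup0$ weakly in $L^2$.
  \item[(b)] If $w\in L^4$ is fixed, then $u_n\#w\to0$ strongly in $L^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Sobolev and Rellich theorems, $u_n$ is bounded in $L^4$ and tends to zero in $L^2$. Thus $u_n\#w_n$ is bounded in $L^2$ and tends to zero in $L^1$, which implies (a). In particular $|u_n|^2\rightharpoonup0$ in $L^2$. Pairing this with $|w|^2\in L^2$ gives (b).
\end{proof}

\section{Compactness theorem for the \texorpdfstring{$\mathcal{H}$}{H}-functional}\label{sec:compactness}

In this section, we prove Theorem~\ref{thm:main}. We will use the standard estimate of Hodge theory for $1$-forms,
\begin{equation}\label{eq:hodge}
  \norm{b}_{W^{1,2}}\le C\bigl(\norm{db}_{L^2}+\norm{d^*b}_{L^2}+\norm{Hb}_{L^2}\bigr),
\end{equation}
where $H$ is the $L^2$ projection onto harmonic forms. We begin with the usual gauge fixing.

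\begin{lem}\label{lem:gauge}
If $(A,\sigma)\in\mathcal{V}$ and $\mathcal{H}(A,\sigma)\le c$, then there is $g\in\mathscr{G}^{2,2}$ with
\[
  d^*(g(A)-\A)=0,\qquad \norm{g(A)-\A}_{W^{1,2}}+\norm{g^{-1}\sigma}_{W^{1,2}}\le C,
\]
where $C$ depends only on $c$, $\lambda_0$ and the fixed geometric data.
\end{lem}
\begin{proof}
On $\mathcal{V}$ we have $|\sigma|^2-\langle\sigma,\mathrm{Ric}(\sigma)\rangle\le C|\tau(\sigma)|\le\frac14|\tau(\sigma)|^2+C^2$. Hence
\begin{equation}\label{eq:bound}
  \norm{F_A}_{L^2}+\norm{\sigma}_A\le C.
\end{equation}
Put $a=A-\A$ and solve $d^*d\zeta=i\,d^*a$ with $\zeta\in W^{2,2}(M,\mathbb{R})$. The imaginary harmonic $1$-forms with periods in $2\pi i\mathbb{Z}$ form a lattice of full rank, and each of them equals $h^{-1}dh$ for some $h\in C^\infty(M,S^1)$. Choose a lattice point $h^{-1}dh$ nearest to $-Ha$ and let $g=he^{i\zeta}$. Then
\[
  g(A)-\A=a+i\,d\zeta+h^{-1}dh
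\]
is coclosed, has bounded harmonic part, and has exterior derivative $F_A-F_{\A}$. By \eqref{eq:hodge} it is bounded in $W^{1,2}$. Since $\norm{g^{-1}\sigma}_{g(A)}=\norm{\sigma}_A$, Lemma~\ref{lem:kato} bounds $g^{-1}\sigma$ in $W^{1,2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses are gauge invariant, so we may put each $(A_n,\sigma_n)$ in the gauge of Lemma~\ref{lem:gauge}. Along a subsequence, there is then a pair $(A_\infty,\sigma_\infty)$ with
\[
  b_n:=A_n-A_\infty\rightharpoonup0,\qquad \psi_n:=\sigma_n-\sigma_\infty\rightharpoonup0\qquad\text{weakly in }W^{1,2},
\]
and $d^*b_n=0$. By Lemma~\ref{lem:kato}, the norms $\norm{\cdot}_{A_n}$ are uniformly equivalent to the fixed $W^{1,2}$ norm. Thus $d\mathcal{H}(A_n,\sigma_n)\to0$ in the fixed dual norm, and its values on the bounded sequences $(0,\psi_n)$ and $(b_n,0)$ tend to zero.

\step{1} We first prove that the sections converge. Insert
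\[
  \nabla_{A_n}\sigma_n=\nabla_{A_n}\psi_n+\nabla_{A_n}\sigma_\infty,\qquad
  \tau(\sigma_n,\sigma_n)=\tau(\sigma_n,\psi_n)+\tau(\sigma_n,\sigma_\infty)
\]
into \eqref{eq:var-sigma} with $\psi=\psi_n$. This gives
\begin{equation}\label{eq:key}
\begin{split}
  o(1)={}&\norm{\nabla_{A_n}\psi_n}_{L^2}^2+\tfrac12\norm{\tau(\sigma_n,\psi_n)}_{L^2}^2+\ip{\mathrm{Ric}(\sigma_n)}{\psi_n}\\
  &+\ip{\nabla_{A_n}\sigma_\infty}{\nabla_{A_n}\psi_n}+\tfrac12\ip{\tau(\sigma_n,\sigma_\infty)}{\tau(\sigma_n,\psi_n)}.
\end{split}
\end{equation}
The Ricci term tends to zero because $\psi_n\to0$ in $L^2$. In the second line, the left factors
\[
  \nabla_{A_n}\sigma_\infty=\nabla_{A_\infty}\sigma_\infty+b_n\sigma_\infty,\qquad
  \tau(\sigma_n,\sigma_\infty)=\tau(\sigma_\infty)+\tau(\psi_n,\sigma_\infty)
\]
converge strongly in $L^2$ by Lemma~\ref{lem:product}(b). The right factors
\[
  \nabla_{A_n}\psi_n=\nabla_{\A}\psi_n+(A_n-\A)\psi_n,\qquad \tau(\sigma_n,\psi_n)
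\]
tend weakly to zero in $L^2$ by Lemma~\ref{lem:product}(a). So the second line of \eqref{eq:key} tends to zero, and therefore both squares do. It follows that $\norm{\psi_n}_{A_n}\to0$, that is, $\sigma_n\to\sigma_\infty$ in $W^{1,2}$. It also follows that $\nabla_{A_n}\sigma_n=\nabla_{A_n}\psi_n+\nabla_{A_n}\sigma_\infty$ converges strongly in $L^2$.

\step{2} We now prove that the connections converge. Since $F_{A_n}=db_n+F_{A_\infty}$, formula \eqref{eq:var-A} with $b=b_n$ gives
\[
  o(1)=\norm{db_n}_{L^2}^2+\ip{F_{A_\infty}}{db_n}+\ip{\nabla_{A_n}\sigma_n}{b_n\sigma_n}.
\]
Once more the left factors converge strongly in $L^2$, by Step~1, and the right factors tend weakly to zero, by Lemma~\ref{lem:product}(a). Hence $db_n\to0$ in $L^2$. As $d^*b_n=0$ and $b_n\to0$ in $L^2$, \eqref{eq:hodge} shows that $A_n\to A_\infty$ in $W^{1,2}$.

\smallskip
Since $\mathcal{H}$ is $C^1$, the energies converge and $d\mathcal{H}(A_\infty,\sigma_\infty)=0$. Finally, a subsequence of $\sigma_n$ converges almost everywhere, so the limit lies in $\mathcal{V}$.
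\end{proof}

\begin{rmk}
The inequality defining $\mathcal{V}$ was used only for \eqref{eq:bound}, whereas in \cite{AJJ} it also enters the convergence of the connections. The bound \eqref{eq:bound} follows equally from (2) and a bound on $\norm{\sigma_n}_{L^2}$. Consequently, a sequence satisfying (1) and (2), whether in $\mathcal{V}$ or not, subconverges modulo gauge to a critical point if and only if $\liminf\norm{\sigma_n}_{L^2}<\infty$.

The particular form of $S$, $\tau$ and $\mathfrak{R}_M$ was not used either. The same proof applies to \eqref{eq:GSW} whenever $G$ is a torus, with the gauge fixed in each circle factor.
\end{rmk}

The following example justifies the convention of Remark~\ref{rmk:conventions}.

\begin{exmp}\label{ex:norm}
Let $M=\mathbb{R}^4/(2\pi\mathbb{Z})^4$, let $E$ and $\A$ be trivial, and put $\sigma=dx^1+i\,dx^2$. Then $|\tau(\sigma)|=|\sigma|^2=2$. The pairs
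\[
  (A_n,\sigma_n)=(in\,dx^1,\ e^{-inx^1}\sigma)
\]
are all gauge equivalent to $(0,\sigma)$. They have constant energy and lie in $\mathcal{V}$ for $\lambda_0\ge1$. Since $F_{A_n}=0$ and $\nabla_{A_n}\sigma_n=0$, an integration by parts in $x^1$ gives
\[
  |d\mathcal{H}(A_n,\sigma_n)(b,\psi)|=\Bigl|\ip{\tau(\sigma)}{\tau(\sigma,e^{inx^1}\psi)}\Bigr|\le\frac Cn\norm{\psi}_{\A}.
\]
Thus $d\mathcal{H}(A_n,\sigma_n)\to0$ in the fixed norm. However, the continuous gauge invariant function $(A,\phi)\mapsto d\mathcal{H}(A,\phi)(0,\phi)$ equals $\norm{\tau(\sigma)}_{L^2}^2>0$ on this orbit. Hence no sequence in the orbit converges to a critical point.
\end{exmp}

\section{Regularity of weak solutions}\label{sec:regularity}

In this section, we return to a general compact group and prove Theorem~\ref{thm:regularity}. Besides the interior $L^p$ and Schauder theory of linear elliptic systems with smooth coefficients, we need the existence of local Coulomb gauges, as does \cite{AJJ}.

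\begin{thm*}[{Uhlenbeck \cite[Thm.~1.3]{Uhlenbeck}; see also \cite[Chap.~6]{Wehrheim}}]
Let $B_1\subset\mathbb{R}^m$ be the Euclidean unit ball, $m\le4$. There is $\kappa>0$ such that every $W^{1,2}$ connection on $B_1\times G$ with $\norm{F}_{L^2}\le\kappa$ is taken by some $g\in W^{2,2}(B_1,G)$ to a connection form $a\in W^{1,2}$ with $\sum_j\partial_ja_j=0$.
\end{thm*}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
We first find a smooth gauge near each point, and then glue.

\step{1} Take normal coordinates on a small ball $B$ about the given point, together with smooth trivializations of the bundles, orthonormal for $S$. If $B$ is small enough, Uhlenbeck's theorem applies after rescaling. We may thus assume that the connection form satisfies $\sum_j\partial_ja_j=0$. By gauge invariance, \eqref{eq:var-A} and \eqref{eq:var-sigma} still vanish for variations compactly supported in $B$.

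For the Euclidean metric, the Coulomb condition gives $\int\langle da,db\rangle=\int\langle\partial a,\partial b\rangle$ for such variations $b$, where $\partial$ is the full gradient. Hence the vector-valued function $u=(1,a,\sigma)$ is a weak solution of
\begin{equation}\label{eq:system}
  -\operatorname{div}(K\partial u)=f,\qquad f=u\#\partial u+u\#u\#u .
\end{equation}
Here $K$ is a smooth matrix field which accounts for the Riemannian metric and equals $I$ at the center of $B$. The constant component of $u$ serves to include the terms of lower degree in $f$. Note that
\[
  |f|\le V|u|,\qquad V:=C(|\partial u|+|u|^2)\in L^2(B).
\]
Let $C_S$ be a constant with $\norm{v}_{L^4}\le C_S\norm{\partial v}_{L^2}$ for all $v\in W^{1,2}_0(B_1)$. Shrinking $B\subset B_1$, we arrange that $|K-I|\le\frac16$ in operator norm and $C_S^2\norm{V}_{L^2(B)}\le\frac1{16}$.

\step{2} Fix $0\le\chi\in C_c^\infty(B)$ and let $\rho=\min(|u|,k)$ for $k\ge1$. Put
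\[
  X=\norm{\chi\rho\,\partial u}_{L^2},\qquad Y=\norm{|u|^2\partial\chi}_{L^2}.
\]
Both are finite, and $Y$ is independent of $k$. Almost everywhere we have $|u||\partial\rho|\le\rho|\partial u|$ and $\langle\partial u,\partial\rho\otimes u\rangle=|u||\partial\rho|^2\ge0$. It follows that
\[
  |\partial(\rho^2u)|\le3\rho^2|\partial u|^{\vphantom{2}},\qquad
  \langle K\partial u,\partial(\rho^2u)\rangle\ge\tfrac12\rho^2|\partial u|^2,\qquad
  \norm{\chi\rho u}_{L^4}\le C_S(2X+Y).
\]
Since $f\in L^{4/3}$, we may test \eqref{eq:system} with $\chi^2\rho^2u\in W^{1,2}_0(B)$, and we obtain
\[
  \tfrac12X^2\le3XY+\norm{V}_{L^2(B)}\norm{\chi\rho u}_{L^4}^2\le3XY+\tfrac1{16}(2X+Y)^2.
\]
Therefore $X\le14Y$. Letting $k\to\infty$ gives $\chi|u|\,\partial u\in L^2$ and $\chi|u|^2\in L^4$, so that $f\in L^2_{\mathrm{loc}}(B)$. Linear theory and the Sobolev embeddings now give, locally in $B$,
\[
  u\in W^{2,2}\ \Rightarrow\ f\in L^3\ \Rightarrow\ u\in W^{2,3}\ \Rightarrow\ f\in L^{12}\ \Rightarrow\ u\in W^{2,12}\subset C^{1,2/3}.
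\]
By Schauder theory, $u$ is smooth.

\step{3} We have found a finite cover of $M$ by balls $B_\alpha$ and gauge transformations $g_\alpha$ over $B_\alpha$ such that each $g_\alpha(A,\sigma)$ is smooth. On an overlap, $g_{\alpha\beta}=g_\alpha^{-1}g_\beta$ satisfies
\[
  dg_{\alpha\beta}=g_{\alpha\beta}a_\beta-a_\alpha g_{\alpha\beta},
\]
where $a_\alpha,a_\beta$ are the smooth forms of $g_\alpha(A),g_\beta(A)$ in a common trivialization. Iterating this identity shows that $g_{\alpha\beta}$ is smooth. It suffices to find \emph{smooth} sections $k_\alpha$ of $\mathrm{Ad}\,P$ over $B_\alpha$ with $k_\beta=k_\alpha g_{\alpha\beta}$. Indeed, $g=g_\alpha k_\alpha^{-1}$ is then a global $W^{2,2}$ gauge transformation, and $g(A,\sigma)$ is smooth.

For this we use the averaging argument of Schoen and Uhlenbeck \cite[Sect.~4]{SU}; see \cite{Sil} for more on bundles of critical Sobolev class. Glue the restrictions of $P\times_{\mathrm{Ad}}\mathrm{End}(\mathbb{R}^r)$ to the $B_\alpha$ by right multiplication with $g_{\alpha\beta}$, and embed the resulting smooth vector bundle in some $M\times\mathbb{R}^N$. The copies of $\mathrm{Ad}\,P$ glue to a smooth fiber bundle $Q$, whose fibers are compact submanifolds $Q_x\subset\mathbb{R}^N$. A family $(k_\alpha)$ as above is precisely a smooth section of $Q$, while $(g_\alpha)$ is a section $s$ of class $W^{2,2}\subset W^{1,4}$.

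Let $s_\epsilon:M\to\mathbb{R}^N$ be a mollification of $s$ at scale $\epsilon$. For a.e.\ $y\in B_\epsilon(x)$, the point $s(y)\in Q_y$ is within $C\epsilon$ of $Q_x$. As $m\le4$, the Poincar\'e inequality gives
\[
  \operatorname{dist}(s_\epsilon(x),Q_x)\le C\epsilon+\frac1{|B_\epsilon(x)|}\int_{B_\epsilon(x)}|s(y)-s_\epsilon(x)|\,dy\le C\epsilon+C\norm{ds}_{L^4(B_\epsilon(x))},
\]
which tends to zero uniformly in $x$. For small $\epsilon$, the point of $Q_x$ nearest to $s_\epsilon(x)$ is thus unique and depends smoothly on $x$. This is the required section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJJ} W.~Ai, S.~Jiang, and J.~Jost, \emph{Variational aspects of the generalized Seiberg--Witten functional}, arXiv:2401.09924 (2024).

\bibitem{BK} H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. (9) \textbf{58} (1979), 137--151.

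\bibitem{JPW} J.~Jost, X.~Peng, and G.~Wang, \emph{Variational aspects of the Seiberg--Witten functional}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 205--218; arXiv:dg-ga/9504003.

\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{PS} A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{Riviere} T.~Rivi\`ere, \emph{The variations of Yang--Mills Lagrangian}, arXiv:1506.04554 (2015).

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{Sil} S.~Sil, \emph{Topology of weak $G$-bundles via Coulomb gauges in critical dimensions}, arXiv:1909.07308 (2019).

\bibitem{Struwe} M.~Struwe, \emph{Variational methods}, 4th ed., Springer, Berlin, 2008.

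\bibitem{Taubes} C.~H.~Taubes, \emph{On the equivalence of the first and second order equations for gauge theories}, Comm. Math. Phys. \textbf{75} (1980), 207--227.

\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{Wehrheim} K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, Z\"urich, 2004.

\bibitem{Witten} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
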